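\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newcommand{\w}{\omega}
\newcommand{\mc}{\mathcal}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LCN}{\mathbf{LCN}}
\newcommand{\BG}{\mathbf{BG}}
\newcommand{\bsigma}{\mathbf{\Sigma}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\axiom}[2]{\par\medskip\noindent
\begin{minipage}[t]{0.14\textwidth}#1\end{minipage}%
\begin{minipage}[t]{0.86\textwidth}#2\end{minipage}\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}{Example}
\newtheorem{prob}{Problem}
\newtheorem*{defn}{Definition}

\begin{document}
\title{Souslin forcing and collectionwise Hausdorffness in locally compact normal spaces}
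\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dow and Tall proved that MM$(S)[S]$ implies locally compact normal spaces are $\aleph_1$-collectionwise Hausdorff. We show that the forcing axiom can be dropped. The conclusion holds after forcing with any Souslin tree over any model of ZFC, and it extends to all normal spaces of point-countable type. This solves two of their problems. Under MM$(S)[S]$ itself, we raise $\aleph_1$ to $\beth_\w$, and obtain full collectionwise Hausdorffness for locally compact normal spaces of tightness less than $\beth_\w$.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Math.\ Subj.\ Class.\ Primary 54A35, 54D15, 54D45, 03E35; Secondary 54D20, 03E57.}
\footnotetext{Key words and phrases: normal, locally compact, point-countable type, collectionwise Hausdorff, Souslin tree, parametrized diamond, Martin's Maximum.}}

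\section{Introduction}

To prove that a locally compact normal space is paracompact, one usually begins by separating its closed discrete subspaces. Whether this can be done depends on set theory. All our spaces are Hausdorff. A family of sets is \emph{separated} if its members can be put into pairwise disjoint open sets. A space is \emph{$\kappa$-collectionwise Hausdorff} if the points of each closed discrete subspace of size $\leq\kappa$ are separated.

\axiom{$\LCN(\kappa)$}{All locally compact normal spaces are $\kappa$-collectionwise Hausdorff.}

\noindent We write $\LCN$ for the assertion that $\LCN(\kappa)$ holds for all $\kappa$.

\begin{defn}
An \textbf{outer base} for $K\subseteq X$ is a base for the filter of neighborhoods of $K$; we take its members to be open unless otherwise stated. $X$ is of \textbf{point-countable type} if it is covered by compact sets having countable outer bases.
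\end{defn}

First countable spaces, locally compact spaces and \v{C}ech-complete spaces are all of this type. Building on Fleissner \cite{F}, Watson proved:

\begin{prop}[\cite{W}]
If $V=L$, normal spaces of point-countable type are collectionwise Hausdorff.
\end{prop}

Balogh \cite{B2} obtained collectionwise normality by adjoining supercompact many Cohen or random reals. For applications to paracompactness one also wants consequences of PFA, and these can be had by forcing with a Souslin tree over a suitable model. Larson and Tall discovered that this last step does some of the work of $V=L$:

\begin{prop}[\cite{LT}]\label{LT}
After forcing with a Souslin tree, first countable normal spaces are $\aleph_1$-collectionwise Hausdorff.
\end{prop}

The locally compact case resisted. Let MM$(S)$ be the forcing axiom for posets that preserve stationary subsets of $\w_1$ and keep the Souslin tree $S$ Souslin. ``MM$(S)[S]$ implies $\varphi$'' means that $S$ forces $\varphi$ over every model of MM$(S)$, and similarly for other axioms. Tall \cite{T1} claimed $\LCN$ in a model of PFA$(S)[S]$, but the argument had a gap. Using saturation of the non-stationary ideal and a strong Chang's Conjecture, Dow and Tall then proved:

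\begin{prop}[{\cite[4.5]{DT}}]\label{DT}
\textup{MM}$(S)[S]$ implies $\LCN(\aleph_1)$.
\end{prop}

They also obtained $\LCN$ in a specially prepared model of MM$(S)[S]$. As far as we know, these are the best previous results for Souslin extensions; see the survey \cite{T3}. Our main theorem removes every hypothesis on the ground model.

\begin{thm}\label{main}
Force with any Souslin tree over any model of \textup{ZFC}. In the extension, normal spaces of point-countable type are $\aleph_1$-collectionwise Hausdorff. In particular, $\LCN(\aleph_1)$ holds.
\end{thm}

This contains both \ref{LT} and \ref{DT}, and shows that PFA$(S)[S]$ implies $\LCN(\aleph_1)$ after all. It answers Problem 4 of \cite{DT}, which asks about point-countable type under MM$(S)[S]$. It also answers Problem 1, which asks for $\LCN(\aleph_1)$ together with the principle $\bsigma$ without large cardinals. The same proof works for adjoining uncountably many Cohen or random reals.

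Souslin forcing alone does not give $\LCN$ (Example \ref{up}). Problem 3 of \cite{DT} asks whether MM$(S)[S]$ does. We do not settle this completely, but we prove:

\begin{thm}\label{second}
\textup{MM}$(S)[S]$ implies:
\begin{itemize}
\item[(1)] $\LCN(\beth_\w)$;
\item[(2)] locally compact normal spaces of tightness $<\beth_\w$ are collectionwise Hausdorff;
\item[(3)] if $\LCN(\kappa)$ fails for some $\kappa$, then the least such $\kappa$ is either strongly inaccessible or the successor of a strong limit cardinal of countable cofinality.
\end{itemize}
\end{thm}

Problem 3 also asks whether MM implies the corresponding reflection statement for locally compact spaces that need not be normal. Example \ref{zfc} refutes that statement in ZFC.

The proof of \ref{main} uses Watson's character reduction, the generic partitions of \cite{LT}, and the observation from \cite{DT} that partitions into infinitely many pieces interact well with compactness. The new point is Lemma \ref{key}. It shows that, on a closed unbounded set (\emph{cub}), a failure of separation cannot be removed by shrinking neighborhoods. Thus there is one fixed obstruction to defeat, where \cite{DT} had to deal with $\aleph_2$ of them. The covering argument in that lemma occurs, for a single $\sigma$-compact set, in the proof of \cite[4.3]{DT}.

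\section{Shrinking and closing off}

We begin with some standard facts.

\begin{lem}\label{facts}
Let $X$ be normal.
\begin{itemize}
\item[(a)] Countable discrete families of closed sets are separated. A separated discrete family of closed sets has a discrete expansion by open sets, and hence one by zero-sets.
\item[(b)] If $K$ is compact with a countable outer base and $\mc Z$ is a family of zero-sets, then $K\cap\bigcap\mc Z$ has an outer base of size $\leq|\mc Z|+\aleph_0$.
\item[(c)] If a family $\mc A$ is locally finite at each point of a closed set $D$, there is a zero-set $Z\supseteq D$ such that $\{A\cap Z:A\in\mc A\}$ is locally finite.
\end{itemize}
\end{lem}

\begin{proof}
(a) is well known. For (b), write each $Z\in\mc Z$ as $\bigcap_n\cl{Z_n}$ with $Z_n\supseteq Z$ open. Let $W\supseteq K\cap\bigcap\mc Z$ be open. Some finite intersection $F$ of sets $\cl{Z_n}$ misses $K\setminus W$. Some member $O$ of the outer base of $K$ is included in $W\cup(X\setminus F)$. The intersection of $O$ with the corresponding $Z_n$'s is then included in $W$. For (c), take $Z$ inside the open set of points at which $\mc A$ is locally finite.
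\end{proof}

\begin{lem}\label{layers}
Let $D_\xi\subseteq V_\xi$ for $\xi<\kappa$, with $V_\xi$ open. Let $\langle A_i\rangle$ be a continuous increasing chain of sets with $A_0=\emptyset$ and union $\kappa$. Suppose that, for each $i$, the sets $D_\eta$ with $\eta\in A_{i+1}\setminus A_i$ are separated and miss $\cl{\bigcup_{\xi\in A_i}V_\xi}$. Then $\{D_\xi:\xi<\kappa\}$ is separated.
\end{lem}

\begin{proof}
Separate the $i$th layer, and intersect the open set about $D_\eta$ with $V_\eta\setminus\cl{\bigcup_{\xi\in A_i}V_\xi}$.
\end{proof}

\begin{lem}\label{press}
Let $X$ be normal and $\aleph_1$-collectionwise Hausdorff. Let $\langle\mc K_i:i<\w_1\rangle$ be a continuous increasing chain of countable families of compact sets, and let $T\subseteq\w_1$ be stationary. If the points $y_i\in\cl{\bigcup\mc K_i}$, $i\in T$, are distinct, they do not form a closed discrete set.
\end{lem}

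\begin{proof}
Otherwise take a discrete family of open sets $H_i\ni y_i$. Each $H_i$ meets a member of $\mc K_i$. By pressing down, one compact set meets uncountably many $H_i$, which is impossible.
\end{proof}

Here is the lemma on which the main theorem rests.

\begin{lem}\label{key}
Let $X$ be normal and $\kappa$ regular and uncountable. For $\xi<\kappa$, let $K_\xi$ be compact and $V_\xi$ open. If $A$ is closed and $A\subseteq\bigcup_{\xi<\kappa}V_\xi$, then for cub many $\delta<\kappa$,
\[
A\cap\cl{\bigcup_{\xi<\delta}K_\xi}\ \subseteq\ \cl{\bigcup_{\xi<\delta}V_\xi}.
\]
\end{lem}

\begin{proof}
Take an open $G$ with $A\subseteq G\subseteq\cl G\subseteq\bigcup_{\xi<\kappa}V_\xi$. Each $K_\xi\cap\cl G$ is covered by finitely many $V_\zeta$. So for cub many $\delta$ we have $G\cap\bigcup_{\xi<\delta}K_\xi\subseteq\bigcup_{\xi<\delta}V_\xi$. Since $G$ is open, a point of $A$ in the closure of $\bigcup_{\xi<\delta}K_\xi$ is in the closure of $G\cap\bigcup_{\xi<\delta}K_\xi$.
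\end{proof}

\section{Souslin trees and a guessing principle}

We isolate what is needed from the forcing. The following principle is a relative of Fleissner's $\diamondsuit$ for stationary systems \cite{F} and of the parametrized diamonds of \cite{MHD}. The spaces $\w^\delta$ and $\delta^\delta$ are products of discrete spaces.

\axiom{$\BG$}{Borel Guessing. Given Borel maps $F_{\delta\eta}:\w^\delta\times\delta^\delta\to\w$ for $\w\leq\delta\leq\eta<\w_1$, there is a $c:\w_1\to\w$ with the following property. For every $h:\w_1\to\w_1$ and every cub $C$ of infinite ordinals closed under $h$, either
\begin{itemize}
\item[(i)] for cub many $\delta$, $F_{\delta\eta}(c\res\delta,h\res\delta)=0$ for all $\eta\geq\delta$, or
\item[(ii)] $c(\eta)=F_{\delta\eta}(c\res\delta,h\res\delta)>0$ for some $\delta\in C$ and $\eta\geq\delta$.
\end{itemize}}

\begin{defn}
A ccc complete Boolean algebra $\BB$ is \textbf{filtered} if it is the union of an increasing chain $\langle\BB_\alpha:\alpha<\w_1\rangle$ of complete subalgebras such that, for each $\alpha$, there is a partition of unity $\{a^\alpha_n:n<\w\}$ in $\BB$ each member of which is compatible with every non-zero element of $\BB_\alpha$.
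\end{defn}

As usual, every node of a Souslin tree $S$ is assumed to have extensions at all higher levels. The regular open algebra of $S$ is filtered. Let $\BB_\alpha$ consist of the joins of subsets of the level $S_\alpha$. These algebras exhaust $\BB$ because antichains are countable. Given $\alpha$, choose a level at which every member of $S_\alpha$ has infinitely many extensions, and enumerate those extensions. Let $a^\alpha_n$ be the join of the $n$th ones.

The Cohen and measure algebras on $2^{\w_1}$ are also filtered, by the subalgebras depending on the first $\alpha$ coordinates.

\begin{thm}\label{forcing}
Every filtered algebra forces $\BG$.
\end{thm}

\begin{proof}
Fix names for Borel codes of the maps $F_{\delta\eta}$. A name for a real involves only countably many Boolean values. So for each $\eta$ there is an $\eta^*\geq\eta$ such that the names for all $F_{\delta\eta}$, $\delta\leq\eta$, are $\BB_{\eta^*}$-names. Define $\dot c$ by $\bv{\dot c(\eta)=n}=a^{\eta^*}_n$.

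Suppose $b\neq0$ forces that both (i) and (ii) fail for $\dot h$ and $\dot C$. We may assume $\dot h$ is outright forced to map $\w_1$ to $\w_1$. By the ccc, there is a ground model cub $C'$ such that $b$ forces $C'\subseteq\dot C$ and, for each $\delta\in C'$:
\begin{itemize}
\item $b\in\BB_\delta$;
\item $\dot c\res\delta$ and $\dot h\res\delta$ are $\BB_\delta$-names for members of $\w^\delta$ and $\delta^\delta$.
\end{itemize}
Since $b$ forces (i) to fail, there are $\delta\in C'$, $\eta\geq\delta$ and $n>0$ such that
\[
b'=b\wedge\bv{\dot F_{\delta\eta}(\dot c\res\delta,\dot h\res\delta)=n}\neq0.
\]
The code and both arguments are $\BB_{\eta^*}$-names, and evaluation of Borel codes is absolute. Hence $b'\in\BB_{\eta^*}$. But then $b'\wedge a^{\eta^*}_n$ is non-zero and forces (ii).
\end{proof}

\section{Getting normal spaces of point-countable type $\aleph_1$-collectionwise Hausdorff}

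We shall apply $\BG$ twice, each time through the next lemma.

\begin{lem}\label{apply}
Assume $\BG$. Let $\{P_\xi:\xi<\w_1\}$ be a discrete family of compact sets in a normal space. Suppose each $P_\xi$ has an outer base $\{U(\xi,\alpha):\alpha<\w_1\}$ and is included in a compact set with a countable outer base $\{O(\xi,m):m<\w\}$. For $f\in\delta^\delta$ put $U_f=\bigcup_{\xi<\delta}U(\xi,f(\xi))$.

Let $B_{\delta\eta}\subseteq\delta^\delta$ be Borel, for $\w\leq\delta\leq\eta<\w_1$. Suppose that for every $h:\w_1\to\w_1$ there are cub many $\delta$ such that
\begin{equation}\label{hyp}
\text{if $\eta\geq\delta$ and $h\res\delta\in B_{\delta\eta}$, then }P_\eta\cap\cl{U_{h\res\delta}}\neq\emptyset.
\end{equation}
Then there is an $h$ such that, for cub many $\delta$, $h\res\delta\notin B_{\delta\eta}$ for all $\eta\geq\delta$.
\end{lem}

\begin{proof}
For $e\in\w^\delta$ and $f\in\delta^\delta$, let
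\[
N_{\delta\eta}(e,f)=\{n:(\forall m)(\exists\xi<\delta)\ e(\xi)=n\text{ and }O(\eta,m)\cap U(\xi,f(\xi))\neq\emptyset\}.
\]
Let $F_{\delta\eta}(e,f)=1+\max N_{\delta\eta}(e,f)$ if $f\in B_{\delta\eta}$ and $N_{\delta\eta}(e,f)$ is finite and non-empty. Let it be $0$ otherwise. These maps are Borel. Take $c$ as in $\BG$.

By \ref{facts}(a), there is a discrete family of open sets $W_n\supseteq\bigcup\{P_\xi:c(\xi)=n\}$. Choose $h$ with $U(\xi,h(\xi))\subseteq W_{c(\xi)}$ for all $\xi$. Let $C$ be a cub of infinite ordinals that are closed under $h$ and satisfy \eqref{hyp}.

Suppose $\delta\in C$, $\eta\geq\delta$ and $h\res\delta\in B_{\delta\eta}$. Write $N=N_{\delta\eta}(c\res\delta,h\res\delta)$. By compactness, some $O(\eta,m)$ meets only finitely many $W_n$, so $N$ is finite. By \eqref{hyp}, there is a point $x\in P_\eta\cap\cl{U_{h\res\delta}}$. For each $m$, the neighborhood $O(\eta,m)\cap W_{c(\eta)}$ of $x$ meets some $U(\xi,h(\xi))$ with $\xi<\delta$. Since the $W_n$ are disjoint, $c(\xi)=c(\eta)$. Thus $c(\eta)\in N$, and so
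\[
F_{\delta\eta}(c\res\delta,h\res\delta)>c(\eta).
\]
It follows that alternative (ii) of $\BG$ fails. So (i) holds, and by the same inequality $h$ is as required.
\end{proof}

By \ref{forcing}, Theorem \ref{main} is a special case of the following, in which nothing but normality is assumed away from the family to be separated.

\begin{thm}\label{general}
Assume $\BG$. Let $\{D_\xi:\xi<\w_1\}$ be a discrete family of closed sets in a normal space. If each $D_\xi$ is included in a compact set $K_\xi$ with a countable outer base, then the family is separated.
\end{thm}

\begin{proof}
Let $D=\bigcup_{\xi<\w_1}D_\xi$ and $Y_\delta=\bigcup_{\xi<\delta}K_\xi$. For each $\beta<\w_1$, fix a discrete family of zero-sets $Z(\xi,\beta)\supseteq D_\xi$, $\xi<\beta$.

\medskip\noindent\textbf{Step 1: character reduction.} Following \cite{W}, let
\[
P'_\xi=K_\xi\cap\bigcap_{\beta>\xi}Z(\xi,\beta).
\]
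These compact sets are pairwise disjoint. We claim each $K_\eta$ has a neighborhood meeting only finitely many of them. If not, since $K_\eta$ has a countable outer base, there is a single $\beta$ such that every neighborhood of $K_\eta$ meets infinitely many $P'_\xi$ with $\xi<\beta$. This contradicts the compactness of $K_\eta$ and the discreteness of the $Z(\xi,\beta)$.

By \ref{facts}(c), intersecting with a zero-set that includes $D$ gives a discrete family of compact sets $P_\xi$ with $D_\xi\subseteq P_\xi\subseteq K_\xi$. By \ref{facts}(b), each has an outer base $\{U(\xi,\alpha):\alpha<\w_1\}$.

\medskip\noindent\textbf{Step 2: the obstruction is non-stationary.} Let $B_{\delta\eta}=\delta^\delta$ if $P_\eta$ meets $\cl{Y_\delta}$, and let $B_{\delta\eta}=\emptyset$ otherwise. Given $h$, apply Lemma \ref{key} to $A=\bigcup_\xi P_\xi$ and $V_\xi=U(\xi,h(\xi))$. It says that \eqref{hyp} holds on a cub. By Lemma \ref{apply}, there is therefore a cub $C$ such that
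\[
D_\eta\cap\cl{Y_\delta}=\emptyset\quad\text{whenever $\delta\in C$ and $\eta\geq\delta$.}
\]
We may assume $0\in C$.

\medskip\noindent\textbf{Step 3: expanding to compact sets of countable character.} For each $\eta$, let $\eta^-\leq\eta<\eta^+$ be consecutive members of $C$. Choose an open $H_\eta\supseteq D_\eta$ whose closure misses $D\setminus D_\eta$. Countable intersections of zero-sets are zero-sets. So there is a zero-set $Z_\eta$, with $D_\eta\subseteq Z_\eta\subseteq H_\eta$, that misses $\cl{Y_{\eta^-}}$ and every $\cl{H_\xi}$ with $\xi<\eta$. Put
\[
L'_\eta=K_\eta\cap Z_\eta\cap Z(\eta,\eta^+).
\]
These sets are pairwise disjoint. The neighborhood $H_\eta\setminus\cl{Y_{\eta^-}}$ of $D_\eta$ misses $L'_\xi$ unless $\eta^-\leq\xi\leq\eta$. For those $\xi$ we have $L'_\xi\subseteq Z(\xi,\eta^+)$, and the latter sets form a discrete family. Hence the family of all $L'_\xi$ is locally finite at each point of $D$. By \ref{facts}(c) and (b), we get a discrete family of compact sets $L_\xi\supseteq D_\xi$ with countable outer bases $\{O(\xi,m):m<\w\}$.

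\medskip\noindent\textbf{Step 4: separating.} This is the argument for Proposition \ref{LT}. Apply Lemma \ref{apply} again, now to the $L_\xi$, with $\{U(\xi,\alpha):\alpha<\w_1\}$ listing $\{O(\xi,m):m<\w\}$ with repetitions. Let
\[
B_{\delta\eta}=\{f:L_\eta\cap\cl{U_f}\neq\emptyset\}
=\{f:(\forall m)(\exists\xi<\delta)\ O(\eta,m)\cap U(\xi,f(\xi))\neq\emptyset\}.
\]
This set is Borel, and \eqref{hyp} is trivial. We obtain an $h$ such that, for cub many $\delta$, the closure of $U_{h\res\delta}$ misses every $L_\eta$ with $\eta\geq\delta$. The cub divides $\w_1$ into countable intervals, so \ref{facts}(a) and \ref{layers} finish the proof.
\end{proof}

\begin{cor}
After adjoining any uncountable number of Cohen reals, or of random reals, normal spaces of point-countable type are $\aleph_1$-collectionwise Hausdorff.
\end{cor}

\begin{proof}
Such an extension is obtained from an intermediate model by adjoining exactly $\aleph_1$ of the reals.
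\end{proof}

\section{Paracompactness without large cardinals}

We recall a principle from \cite{DT}.

\axiom{$\bsigma$}{Suppose $K$ is compact and countably tight, and $Y\subseteq K$ has size $\aleph_1$. Suppose $W_\alpha,V_\alpha$ ($\alpha<\w_1$) are open, $\cl{W_\alpha}\subseteq V_\alpha$, each $V_\alpha\cap Y$ is countable, and the $W_\alpha$ cover $Y$. Then $Y$ is a countable union of closed discrete subspaces of $\bigcup_\alpha W_\alpha$.}

We quote the following from \cite[Section 5, in particular 5.2]{DT}; see also \cite[Section 4]{T3} for the sources of its ingredients. It is used only in this section.

\begin{prop}\label{model}
If \textup{ZFC} is consistent, there is a model of form \textup{MA}$_{\w_1}(S)[S]$ in which $\bsigma$ holds and every hereditarily normal perfect pre-image of $\w_1$ includes a copy of $\w_1$.
\end{prop}

That model is a Souslin extension, so Theorem \ref{main} solves Problem 1 of \cite{DT}:

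\begin{cor}
If \textup{ZFC} is consistent, so is \textup{ZFC} $+\ \bsigma+\LCN(\aleph_1)$.
\end{cor}

We can now remove MM$(S)$ from \cite[5.4]{DT} and first countability from \cite[5.3]{DT}.

\begin{thm}
If \textup{ZFC} is consistent, it is consistent that a locally compact space of Lindel\"of number $\leq\aleph_1$ is paracompact whenever either
\begin{itemize}
\item[(1)] it is normal and includes no perfect pre-image of $\w_1$, or
\item[(2)] it is hereditarily normal and includes no copy of $\w_1$.
\end{itemize}
\end{thm}

\begin{proof}
Work in the model of \ref{model}, where (2) implies (1). We repeat the argument of \cite{T2} for (1). By Balogh \cite{B1}, a locally compact space $X$ with no perfect pre-image of $\w_1$ has a countably tight one-point compactification. Cover $X$ by open sets $W_\alpha$, $\alpha<\w_1$, with compact closures, and put $X_\delta=\bigcup_{\alpha<\delta}W_\alpha$.

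Suppose that for stationarily many $\delta$ there is a $y_\delta\in\cl{X_\delta}\setminus X_\delta$. Restricting to a cub, we may assume the $y_\delta$ are distinct. Each $\cl{W_\alpha}$ is included in some $X_\beta$, which contains only countably many $y_\delta$. By $\bsigma$, stationarily many of the $y_\delta$ form a closed discrete subspace of $X$. This contradicts \ref{main} and \ref{press}.

Thus cub many $X_\delta$ are clopen, and hence $\sigma$-compact. So $X$ is a topological sum of $\sigma$-compact spaces.
\end{proof}

\section{MM$(S)[S]$ and larger closed discrete subspaces}

In this section $X$ is locally compact and normal. Call a closed discrete $D=\{d_\xi:\xi<\kappa\}$, where $\kappa=|D|$, \emph{minimal} if it is not separated but all its subsets of smaller size are. Every unseparated closed discrete set includes a minimal one. We fix compact neighborhoods $U_\xi$ of $d_\xi$ and write $X_A=\bigcup_{\xi\in A}U_\xi$ for $A\subseteq\kappa$.

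The first part of the next lemma is an easy case of singular compactness \cite{Sh1}.

\begin{lem}\label{minimal}
If $D$ is minimal, then $\kappa$ is regular and uncountable. Moreover, there are a stationary $E\subseteq\kappa$ and a one-to-one $\eta:E\to\kappa$ such that $d_{\eta(\delta)}\in\cl{X_\delta}$ for all $\delta\in E$.
\end{lem}

\begin{proof}
By \ref{facts}(a), $\kappa$ is uncountable. Suppose it is singular. Let $\langle\kappa_i:i<\mathrm{cf}\,\kappa\rangle$ be a continuous increasing sequence of cardinals cofinal in $\kappa$, with $\kappa_0\geq\mathrm{cf}\,\kappa$. We define continuous chains $\langle A^n_i:i<\mathrm{cf}\,\kappa\rangle$ with $|A^n_i|=\kappa_i$, starting from $A^0_i=\kappa_i$.

Given the $n$th chain, choose for each $j$ a discrete family of open sets $G^{n,j}_\zeta\ni d_\zeta$, $\zeta\in A^n_j$. For $\xi<\kappa$, let $\varphi^{n,j}(\xi)$ be the finite set of $\zeta$ such that $G^{n,j}_\zeta$ meets $U_\xi$. Let $A^{n+1}_i$ be the closure of $A^n_i$ under all $\varphi^{m,j}$ with $m\leq n$ and $j<\mathrm{cf}\,\kappa$.

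The sets $A_i=\bigcup_nA^n_i$ form a continuous chain and are closed under every $\varphi^{n,j}$. If $\zeta\in A^n_{i+1}\setminus A_i$, then $G^{n,i+1}_\zeta$ misses $X_{A_i}$. By \ref{layers}, $D$ is separated, a contradiction.

So $\kappa$ is regular. By \ref{layers} again, for stationarily many $\delta$ there is an $\eta(\delta)\geq\delta$ with $d_{\eta(\delta)}\in\cl{X_\delta}$. On a cub, $\eta$ is one-to-one.
\end{proof}

Next we combine character reduction with the Engelking--Kar\l owicz theorem \cite{EK}.

\begin{lem}\label{reduce}
Suppose $\mu^{\aleph_0}=\mu$, $\kappa\leq2^\mu$, and $\LCN(\kappa)$ fails. Then it fails for a closed discrete set whose points have character $\leq\mu$.
\end{lem}

\begin{proof}
Let $D\subseteq X$ witness the failure, and index $D$ by functions from $\mu$ to $2$. There is a family $\mc C$ of at most $\mu$ maps from $D$ to $\w$ such that each countable subset of $D$ is mapped one-to-one by some member. Indeed, for a countable $a\subseteq\mu$ and distinct $e_n\in2^a$, send a point to $n$ if its index extends $e_n$, and to $0$ if it extends none of them.

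For $c\in\mc C$, choose a discrete family of zero-sets $Z(c,n)\supseteq c^{-1}(n)$. For $d\in D$, choose a compact $K_d\ni d$ with a countable outer base, and let $P_d=K_d\cap\bigcap_{c\in\mc C}Z(c,c(d))$. Every countable subfamily of $\{P_d:d\in D\}$ is discrete. By local compactness, so is the whole family.

Collapse each $P_d$ to a point. The quotient map is perfect, so the quotient is locally compact and normal. The image of $D$ is closed discrete and unseparated. Its points have character $\leq\mu$ by \ref{facts}(b).
\end{proof}

The step from $\aleph_1$ to $\aleph_2$ needs only some information about cardinals. Recall that $\mathfrak d$ is the dominating number.

\begin{thm}\label{two}
If $\mathfrak d=2^{\aleph_1}=\aleph_2$, then $\LCN(\aleph_1)$ implies $\LCN(\aleph_2)$.
\end{thm}

\begin{proof}
Otherwise, by \ref{reduce}, there is a minimal $D=\{d_\xi:\xi<\w_2\}$ in which each $d_\xi$ has a local base $\{U(\xi,\alpha):\alpha<\w_2\}$. Take $E$ and $\eta$ from \ref{minimal}. For $\delta\in E$, $\gamma\leq\delta$, $e:\gamma\to\w$ and $f:\gamma\to\w_2$, let
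\[
N_\delta(e,f)=\{e(\xi):\xi<\gamma\text{ and }U(\xi,f(\xi))\cap U_{\eta(\delta)}\neq\emptyset\}.
\]
We claim that for every $c:\w_2\to\w$ there is an $h:\w_2\to\w_2$ such that
\begin{equation}\label{fin}
N_\delta(c\res\delta,h\res\delta)\text{ is finite and contains }c(\eta(\delta))
\end{equation}
for all $\delta\in E$ in some cub. Take a discrete family of open sets $W_n\supseteq\{d_\xi:c(\xi)=n\}$, and choose $h$ with $U(\xi,h(\xi))\subseteq W_{c(\xi)}$. The set in \eqref{fin} is finite because $U_{\eta(\delta)}$ is compact. By Lemma \ref{key}, for all $\delta\in E$ in some cub, $d_{\eta(\delta)}$ is in the closure of $\bigcup_{\xi<\delta}U(\xi,h(\xi))$. Considering its neighborhood $U_{\eta(\delta)}\cap W_{c(\eta(\delta))}$ proves the claim.

We may assume all members of $E$ are limit ordinals of the same cofinality.

\smallskip\noindent\emph{Case 1: cofinality $\w$.} Shelah \cite{Sh2} proved that $2^{\aleph_1}=\aleph_2$ implies $\diamondsuit(E)$ for every such $E$. Let $\langle(e_\delta,f_\delta):\delta\in E\rangle$ guess pairs of functions. Choose $c$ so that $c(\eta(\delta))\notin N_\delta(e_\delta,f_\delta)$ whenever that set is finite. Then \eqref{fin} fails wherever $(c,h)$ is guessed correctly, a contradiction.

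\smallskip\noindent\emph{Case 2: cofinality $\w_1$.} List in type $\w_2$ all sequences $\langle(e_n,f_n):n<\w\rangle$ such that, for some $\gamma<\w_2$, every $e_n$ maps $\gamma$ to $\w$ and every $f_n$ maps $\gamma$ to $\w_2$. Given $\delta\in E$, consider those among the first $\delta$ sequences for which $\gamma\leq\delta$ and every $N_\delta(e_n,f_n)$ is finite and non-empty. Each determines a function $n\mapsto\max N_\delta(e_n,f_n)$. Since $\mathfrak d>\aleph_1$, some $r_\delta\in\w^\w$ is not pointwise below any of these functions.

Choose maps $c_n:\w_2\to\w$ with $c_n(\eta(\delta))=r_\delta(n)$, and take $h_n$ for $c_n$ as in the claim. For all $\delta\in E$ in some cub, \eqref{fin} holds for every pair $(c_n,h_n)$. As $\mathrm{cf}\,\delta>\w$, there is then a $\gamma<\delta$ such that, for all $n$, the finite set $N_\delta(c_n\res\gamma,h_n\res\gamma)$ contains $r_\delta(n)$. By pressing down, one $\gamma$ works for stationarily many $\delta$. Take such a $\delta$ above the index of $\langle(c_n\res\gamma,h_n\res\gamma):n<\w\rangle$. This contradicts the choice of $r_\delta$.
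\end{proof}

Beyond $\aleph_2$ we use MM$(S)$ to produce a configuration forbidden by Lemma \ref{press}. We first state the combinatorics. Fix infinite cardinals $\mu=\mu^{\aleph_0}<\kappa$, with $\kappa$ regular, and a stationary $E\subseteq\kappa$.

\begin{defn}
A \textbf{block} is a countable partial function from $E$ to $[\mu]^{\leq\w}$. A \textbf{threshold on} $B\in[E]^{\leq\mu}$ is a function $t:B\to[\mu]^{\leq\w}$. For a block $b$, write $b\geq t$ if $\dom b\subseteq B$ and $b(\delta)\supseteq t(\delta)$ for all $\delta\in\dom b$.

A set $\mc A$ of blocks is \textbf{large over} a block $b_0$ if, for every $B\in[E]^{\leq\mu}$, there is a threshold $t$ on $B$ such that $b_0\cup b\in\mc A$ for all blocks $b\geq t$ with $\dom b\cap\dom b_0=\emptyset$.
\end{defn}

If $\mc A$ is large over $b_0$, then $b_0\in\mc A$. Taking pointwise unions of thresholds shows that a countable intersection of sets large over $b_0$ is large over $b_0$.

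\begin{lem}\label{stay}
If $\mc A$ is large over $b_0$ and $B\in[E]^{\leq\mu}$, there is a threshold $t$ on $B$ such that $\mc A$ is large over $b_0\cup b$ for all blocks $b\geq t$ with $\dom b\cap\dom b_0=\emptyset$.
\end{lem}

\begin{proof}
There are at most $\mu$ blocks $b$ with domain included in $B\setminus\dom b_0$. Whenever $\mc A$ is not large over $b_0\cup b$, choose a set $B_b$ witnessing this. Let $B'$ be the union of $B$ and all the $B_b$. Let $t'$ be a threshold on $B'$ given by largeness over $b_0$, and put $t=t'\res B$. If $b\geq t$ and $B_b$ were defined, then $t'\res B_b$ would show that $B_b$ is not a witness.
\end{proof}

The side conditions in the next proof are a form of Shelah's \emph{promises}, as used for example in \cite{ER}. The preservation of $S$ is checked by Miyamoto's method \cite{M}.

\begin{lem}\label{chain}
Assume \textup{MM}$(S)$. For $\delta\in E$ and finite $F\subseteq\mu$, let $\sigma(\delta,F)$ be a countable subset of $\delta$. For countable $a\subseteq\mu$, put $\sigma[\delta,a]=\bigcup\{\sigma(\delta,F):F\in[a]^{<\w}\}$. Let $\mc I$ be large over $\emptyset$. Then there is a sequence $\langle M_i,\delta_i,a_i:i<\w_1\rangle$ such that:
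\begin{itemize}
\item[(1)] the $M_i$ form a continuous increasing chain of countable subsets of $\kappa$;
\item[(2)] $\delta_i\in E\setminus M_i$, $a_i\in[\mu]^{\leq\w}$ and $\sigma[\delta_i,a_i]\subseteq M_i$, and $\delta_i\in M_j$ whenever $i<j$;
\item[(3)] $\{(\delta_i,a_i):i\leq j\}\in\mc I$ for each $j<\w_1$.
\end{itemize}
\end{lem}

\begin{proof}
A condition $p\in\PP$ has two parts. The first is a sequence $\langle M_i,\delta_i,a_i:i\leq\alpha\rangle$, $\alpha<\w_1$, satisfying (1) and (2). The second is a set $\mc A_p\subseteq\mc I$ that is large over the block $b_p=\{(\delta_i,a_i):i\leq\alpha\}$. Put $q\leq p$ if the sequence of $q$ end-extends or equals that of $p$, and $\mc A_q\subseteq\mc A_p$.

Given $p$ and $x<\kappa$, we can extend $p$ by one step so as to cover $x$. Pick $\delta\in E$ above $M_\alpha\cup\{\delta_\alpha,x\}$. Apply \ref{stay} to $\mc A_p$, $b_p$ and $\{\delta\}$ to get $t$, and append
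\[
\langle M_\alpha\cup\{\delta_\alpha,x\}\cup\sigma[\delta,t(\delta)],\ \delta,\ t(\delta)\rangle.
\]
The same argument shows that $\PP\neq\emptyset$.

\medskip\noindent\textbf{Claim 1.} \emph{If $p\in\PP$ and $\mc D\subseteq\PP$ is dense, there is a $B\in[E]^{\leq\mu}$ such that, for every threshold $t$ on $B$, some $r\leq p$ in $\mc D$ has $b_r\setminus b_p\geq t$.}

\smallskip
If not, then $\mc A=\mc A_p\setminus\{b_r:r\leq p,\ r\in\mc D\}$ is large over $b_p$. Indeed, given $B$, take the pointwise union of a threshold witnessing the failure of the claim and one witnessing the largeness of $\mc A_p$. So we may replace $\mc A_p$ by $\mc A$ in $p$. An extension $r\in\mc D$ of the resulting condition has $b_r\in\mc A_r\subseteq\mc A$, which is absurd.

\medskip\noindent\textbf{Claim 2.} \emph{Let $\theta$ be large and regular, $p\in\PP$, $z\in H(\theta)$, and $T\subseteq\w_1$ stationary. There are a countable $M\prec H(\theta)$ containing $\PP,S,p,z$, with $\varepsilon=M\cap\w_1\in T$, and a $q\leq p$ with the following property. For each dense open $\mc D\subseteq\PP\times S$ in $M$ and each $s\in S_\varepsilon$, there is an $(r,s')\in\mc D\cap M$ such that $q\leq r$ and $s$ extends $s'$.}

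\smallskip
Choose $N'\prec H(\theta)$ containing all the objects mentioned so far, with $\mu\subseteq N'$ and $\delta=N'\cap\kappa\in E$. Choose $N\prec N'$ of size $\mu$ that contains the same objects and includes $\mu$ and every $\sigma(\delta,F)$. Note that $S\subseteq N$ and $\delta\notin N$. Let $M^*$ be a countable elementary submodel of a still larger $H(\chi)$, containing these objects as well as $N$ and $\delta$, with $M^*\cap\w_1\in T$. Put
\[
M=M^*\cap N,\qquad B=(E\cap N)\cup\{\delta\}.
\]
Then $M\prec H(\theta)$, $M\cap\w_1=M^*\cap\w_1$, and $B\in M^*$.

List the pairs $(\mc D,s)$ in the claim as $(\mc D_n,s_n)$. We construct $p=p_0\geq p_1\geq\cdots$ in $M$. Given $p_n$, let $t_n\in M^*$ be a threshold on $B$ provided by \ref{stay} for $\mc A_{p_n}$ and $b_{p_n}$. Let $t_n^*$ be the pointwise union of $t_0,\dots,t_n$. Define
\[
R=\{s\in S:(\exists r\in N)\ r\leq p_n,\ (r,s)\in\mc D_n\text{ and }b_r\setminus b_{p_n}\geq t_n^*\}.
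\]

We check that $R$ is dense in $S$. Given $u\in S$, the set of $r$ such that $(r,s)\in\mc D_n$ for some $s$ extending $u$ is dense in $\PP$ and belongs to $N$. Claim 1 provides a $B'\in N$ for this set and $p_n$, and $B'\subseteq B$. So there are $r\leq p_n$ and $s$ extending $u$ such that $(r,s)\in\mc D_n$ and $b=b_r\setminus b_{p_n}\geq t_n^*\res B'$. There are at most $\mu$ blocks with domain included in $B'$, so $b\in N$. By elementarity we may choose such $r$ and $s$, with the same $b$, in $N$. Thus $s\in R$.

Now $R\in M^*$ and $S$ is Souslin, so $s_n$ extends some $s'\in R\cap M^*$. Choose a witness $r$ for $s'\in R$ in $M^*$. Then $r\in M$, and we let $p_{n+1}=r$.

The $p_n$ meet every dense open subset of $\PP$ in $M$. By the one-step extension above, the union of their sequences has some limit length $\alpha$, and $\bigcup_{i<\alpha}M_i=M\cap\kappa$. Append
\[
M_\alpha=M\cap\kappa,\qquad\delta_\alpha=\delta,\qquad a_\alpha=M\cap\mu,
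\]
and let $b_q$ be the resulting block. For finite $F\subseteq a_\alpha$, the countable set $\sigma(\delta,F)$ belongs to $M^*$ and is included in $N$, so it is included in $M_\alpha$. Hence (1) and (2) hold. Similarly $t_n(\delta)\subseteq a_\alpha$ for each $n$. By construction, then, $b_q\setminus b_{p_n}\geq t_n$, so $\mc A_{p_n}$ is large over $b_q$. With $\mc A_q=\bigcap_n\mc A_{p_n}$ we obtain a condition $q$ below all the $p_n$. This proves Claim 2.

\medskip
If $z$ is a name for a cub in $\w_1$, then $q$ forces $\varepsilon\in z$. So $\PP$ preserves stationary subsets of $\w_1$. If $z$ is a name for a maximal antichain of $S$, apply Claim 2 to the set of $(r,s)$ such that $r$ forces $s$ to extend a member of $z$. Then $q$ forces that every node of $S_\varepsilon$ extends a member of $z$, and so that $z$ is countable. Thus $S$ remains Souslin.

The generic chain covers $\kappa$, and $\w_1$ is preserved. So for each $j<\w_1$, the conditions of length greater than $j$ are dense. A filter meeting these $\aleph_1$ dense sets yields the required sequence. Clause (3) holds because every initial segment of a condition's sequence is itself the sequence of a condition with second part $\mc A\subseteq\mc I$, provided we read $\mc I$ as closed under subsets. We may assume that it is: passing to the set of blocks all of whose sub-blocks lie in $\mc I$ preserves largeness over $\emptyset$. With that assumption, (3) follows directly from $b_p\in\mc I$.
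\end{proof}

\begin{defn}
A point $d$ is \textbf{$\mu$-small} if, whenever $d\in\cl A$, there is a $Y\subseteq A$ such that $d\in\cl Y$ and $d$ has character $\leq\mu$ in $\cl Y$.
\end{defn}

Points of character $\leq\mu$ are $\mu$-small. So are all points of a regular space of tightness $\tau$ with $2^\tau\leq\mu$, since a regular space of density $\leq\tau$ has weight $\leq2^\tau$.

\begin{thm}\label{step}
\textup{MM}$(S)[S]$ implies the following. If $\mu=\mu^{\aleph_0}$ is infinite and $X$ is locally compact, normal and $\mu$-collectionwise Hausdorff, then every closed discrete set of $\mu$-small points of $X$ is separated.
\end{thm}

\begin{proof}
Let $g$ be the generic branch. Forcing with $S$ preserves cofinalities and adds no countable sequences of ordinals, so $\mu^{\aleph_0}=\mu$ in $V$ too.

Suppose that in $V[g]$ there is a minimal $D$ consisting of $\mu$-small points. Then $\kappa=|D|>\mu\geq\aleph_1$. Take $E$ and $\eta$ from \ref{minimal}. For $\delta\in E$, choose $Y_\delta\subseteq X_\delta$ with $d_{\eta(\delta)}\in\cl{Y_\delta}$ such that $d_{\eta(\delta)}$ has a base $\{O(\delta,\nu):\nu<\mu\}$ of compact neighborhoods in $\cl{Y_\delta}$. For countable $a\subseteq\mu$, put
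\[
Q(\delta,a)=\cl{Y_\delta}\cap\bigcap_{\nu\in a}O(\delta,\nu).
\]
Since $|S|<\kappa$, we may shrink $E$ to a stationary set in $V$. Fix names for all these objects, and an $s\in g$ forcing their stated properties.

Work in $V$. For finite $F\subseteq\mu$, $s$ forces that $Q(\delta,F)$ meets $X_\delta$. By the ccc, there is a countable $\sigma(\delta,F)\subseteq\delta$ such that $s$ forces $Q(\delta,F)$ to meet $X_{\sigma(\delta,F)}$. By compactness, $s$ forces that
\begin{equation}\label{meets}
Q(\delta,a)\cap\cl{X_{\sigma[\delta,a]}}\neq\emptyset\quad\text{for every countable }a\subseteq\mu.
\end{equation}

Let $\mc I$ be the set of blocks $b$ for which $s$ forces that $\langle Q(\delta,b(\delta)):\delta\in\dom b\rangle$ is a discrete family. We check that $\mc I$ is large over $\emptyset$. Let $B\in[E]^{\leq\mu}$. Since $X$ is forced to be normal and $\mu$-collectionwise Hausdorff, there are names $\dot\nu_\delta$ such that $s$ forces $\langle O(\delta,\dot\nu_\delta):\delta\in B\rangle$ to be discrete. Let $t(\delta)$ be the countable set of possible values of $\dot\nu_\delta$. Then every block $b\geq t$ is in $\mc I$.

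Apply Lemma \ref{chain} and return to $V[g]$. By \eqref{meets}, we can choose $y_i\in Q(\delta_i,a_i)\cap\cl{X_{M_i}}$ for each $i<\w_1$. By (3), the $y_i$ are distinct and every countable set of them is closed discrete. So a compact set contains only finitely many of them, and $\{y_i:i<\w_1\}$ is closed discrete. This contradicts Lemma \ref{press}, applied to $\mc K_i=\{U_\xi:\xi\in M_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
MM$(S)$ implies Todorcevic's Strong Reflection Principle \cite{M}. That principle implies $\nu^{\aleph_1}=\nu$ for every regular $\nu\geq\aleph_2$; see \cite[Theorem 4.10]{AC}. Cohen forcing preserves $S$, so MM$(S)$ also implies $\mathfrak d>\aleph_1$. These facts survive forcing with $S$, which is ccc, has size $\aleph_1$, and adds no reals. In the extension, therefore, $\mathfrak d=2^{\aleph_1}=\aleph_2$, and $\nu^{\aleph_0}=\nu$ for all $\nu\geq\aleph_2$ of uncountable cofinality. By \ref{main} and \ref{two}, $\LCN(\aleph_2)$ holds.

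For (3), let $\kappa$ be least such that $\LCN(\kappa)$ fails. Then $\kappa>\aleph_2$, and $\kappa$ is regular by \ref{minimal}. By \ref{reduce} and \ref{step}, there is no $\mu<\kappa$ with $\mu^{\aleph_0}=\mu$ and $2^\mu\geq\kappa$.

Suppose $\kappa$ is not strongly inaccessible, and let $\lambda<\kappa$ be least with $2^\lambda\geq\kappa$. Then $\lambda\geq\aleph_2$. We must have $\kappa=\lambda^+$, since otherwise $\mu=\lambda^+$ would be such a cardinal. We must have $\mathrm{cf}\,\lambda=\w$, since otherwise $\mu=\lambda$ would be. Finally, if $\nu<\lambda$ and $2^\nu\geq\lambda$, then $2^\nu\geq\lambda^{\aleph_0}\geq\kappa$, contrary to the choice of $\lambda$. So $\lambda$ is a strong limit.

Both kinds of cardinal in (3) are greater than $\beth_\w$, which proves (1). For (2), let the tightness be at most $\tau$, where $\aleph_0\leq\tau<\beth_\w$. Apply (1) and \ref{step} with $\mu=2^\tau$.
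\end{proof}

\section{Examples}

Theorem \ref{main} does not extend to normal spaces of character $\aleph_1$, nor to locally $\sigma$-compact normal spaces. Under MA$_{\w_1}(S)[S]$, the space of \cite[6.1]{DT} is normal, locally countable and of character $\aleph_1$, but not $\aleph_1$-collectionwise Hausdorff. Nor can the bound on the size of the closed discrete set simply be omitted.

\begin{eg}\label{up}
It is consistent that, after forcing with a Souslin tree, there is a first countable, locally compact, normal space that is not collectionwise Hausdorff.
\end{eg}

\begin{proof}
Eklof and Shelah \cite{ES} proved that the following is consistent with GCH. There are a stationary set $E\subseteq\w_{\w+1}$ of ordinals of cofinality $\w$ and ladders $\langle L_\delta:\delta\in E\rangle$ such that, whenever $\lambda<\aleph_\w$ and $c:E\to\lambda$, some $f:\w_{\w+1}\to\lambda$ takes the value $c(\delta)$ at all but finitely many points of $L_\delta$, for each $\delta\in E$.

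Over such a model, add a Cohen real and then force with the Souslin tree it adds. The Boolean algebra of this iteration is ccc and has size $<\aleph_\w$. A name for a map $c:E\to2$ amounts to the ground model map $\delta\mapsto\bv{\dot c(\delta)=1}$. Uniformize that map and evaluate by the generic filter. This shows that every $c:E\to2$ in the extension can be uniformized.

Form the ladder system space, with a copy of $\w_{\w+1}$ as its set of isolated points and with each $L_\delta$ converging to a new point $d_\delta$. It is first countable and locally compact, and uniformization makes it normal. Since $E$ is still stationary, pressing down shows that the $d_\delta$ are not separated.
\end{proof}

The last example shows that normality matters in Section 6, and answers the second question in Problem 3 of \cite{DT}. It is a compactified ladder system space, and may well be folklore.

\begin{eg}\label{zfc}
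In \textup{ZFC}, there is a locally compact space that is $\aleph_1$-collectionwise Hausdorff but not $\aleph_2$-collectionwise Hausdorff.
\end{eg}

\begin{proof}
For each $\delta<\w_2$ of cofinality $\w_1$, choose a cofinal $L_\delta\subseteq\delta$ of order type $\w_1$. Any two of these sets have countable intersection. Let $\mc R$ be the ring of sets generated by the $L_\delta$ and the countable subsets of $\w_2$. Let $X$ be its Stone space, in which each $A\in\mc R$ determines a compact open set $\widehat A$.

The points of $X$ are the ultrafilters containing a countable set, together with the points $d_\delta=\{A\in\mc R:L_\delta\setminus A\text{ is countable}\}$. The $d_\delta$ form a closed discrete set. Separating them would give pairwise disjoint co-countable subsets of the $L_\delta$, which is impossible by pressing down.

Any countably many points of the first kind lie in one compact set $\widehat A$. So a closed discrete set contains only finitely many of them, and these can be separated from the rest by regularity. Finally, given distinct $\delta_i$, $i<\w_1$, the sets $L_{\delta_i}\setminus\bigcup_{j<i}L_{\delta_j}$ belong to $\mc R$ and determine disjoint neighborhoods of the $d_{\delta_i}$.
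\end{proof}

What remains of Problem 3 of \cite{DT} is this.

\begin{prob}
\textup{Under MM$(S)[S]$, can $\LCN(\kappa)$ fail for the first time at a strongly inaccessible cardinal, or at the successor of a strong limit cardinal of countable cofinality?}
\end{prob}

\end{document}
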